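\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Admissible loop gains]{Admissible loop gains for the global
stability of the Goodwin system and the repressilator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the negative feedback loop $x_j'=b_j(f_j(x_{j-1})-x_j)$,
$j=1,\dots,N$, $x_0=x_N$, where an odd number of the $f_j$ equal one
Hill function and the others are the identity. We prove that the secant
condition $G\le\sec^N(\pi/N)$, with the loop gain $G$ computed at the
equilibrium only, implies global asymptotic stability for all rates
$b_j$. For equal rates, local and global stability are therefore
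equivalent. In particular, the three-variable Goodwin system with Hill
exponent $n\le8$ is globally stable for all values of its other
parameters. For loops with different Hill functions, the criterion holds
with $G$ replaced by the product of the exponents. For $N=3$, this bound
cannot be improved even when unequal rates move the Hopf threshold above
it: a stable equilibrium can then coexist with a periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}
This paper is devoted to the global dynamics of the cyclic system
\begin{equation}\label{sys}
x_j'=b_j\bigl(f_j(x_{j-1})-x_j\bigr),\quad j=1,\dots,N,\quad
x\in\R_+^N,
\end{equation}
where $N\ge3$, $b_j>0$, and indices are taken modulo $N$. Each $f_j$ is a
linear function $u\mapsto au$, or a Hill \emph{activator}
$\alpha_0+\alpha u^n/(1+u^n)$, or a Hill \emph{repressor}
\begin{equation}\label{hill}
g(u)=\alpha_0+\frac{\alpha}{1+u^n}.
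\end{equation}
Here $a,\alpha>0$, $\alpha_0\ge0$ and $n\ge1$ may depend on $j$. We write
$n_j$ for the exponent of $f_j$, with $n_j=1$ if $f_j$ is linear. The
number of repressors is always odd. Then $f_N\circ\dots\circ f_1$ is
positive and decreasing, so that (\ref{sys}) has a unique equilibrium
$\bar x$, which is positive. With one repressor and $N-1$ linear stages,
(\ref{sys}) is the Goodwin system \cite{goo,gri}. With $N=6$ and
alternating repressors and linear stages, it is the repressilator of
Elowitz and Leibler \cite{el}.

The linearization at $\bar x$ is determined by the rates and by the
\emph{loop gain} $G=\prod_j|f_j'(\bar x_{j-1})|$. It has no eigenvalues
with positive real part if the \emph{secant condition}
\begin{equation}\label{sec}
G\le\sec^N(\pi/N)
\end{equation}
holds, and for equal rates this condition is also necessary
\cite{to,thr}. For the Goodwin system with $N=3$, one obtains Griffith's
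well-known bound \cite{gri}: $\bar x$ can lose its stability only if
$n>8$. An unstable equilibrium is accompanied by periodic solutions
\cite{htw,mps}. A local condition, however, says nothing about
oscillations of large amplitude. The question of whether (\ref{sec})
excludes them as well goes back to \cite{gri,to}, and it arises in the
same form for the repressilator \cite{mul}. See \cite{ltt,dhkt} for its
counterpart in the theory of delay equations.

Global stability of (\ref{sys}) has been studied mainly by two methods
(see also \cite{san} for further sufficient conditions). The first one,
due to Allwright \cite{all}, compares (\ref{sys}) with the
one-dimensional map $f_N\circ\dots\circ f_1$. This map has negative
Schwarzian, and so its behavior is decided by its derivative at the
fixed point \cite{all,sin}. The resulting condition involves only $G$,
but it is $G\le1$, far from (\ref{sec}).

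The second method uses Lyapunov functions or passivity
\cite{to,son,as}. Arcak and Sontag \cite{as} obtained in this way a
global criterion with the exact constant $\sec^N(\pi/N)$. The price is
that the slope $|g'(\kappa)|$ at the fixed point $\kappa$ of $g$ has to
be replaced with the sector bound
$\sup_u|g(u)-\kappa|/|u-\kappa|$. This bound exceeds $|g'(\kappa)|$
whenever $g''(\kappa)\ne0$. For $\alpha_0=0$, it is at least $\kappa^n$
and tends to infinity with $\alpha$, while $|g'(\kappa)|<n$. To the best
of our knowledge, it has remained open whether (\ref{sec}) is a global
criterion, and even whether Griffith's bound is one.

One step of our proof resembles an idea from the work of E.~and S.~Trofimchuk
\cite{tt} on delayed wavefronts. They replace $g$ with another
one-dimensional map, built from $g$ and the linear part of the equation.
The Schwarz derivative of the new map then turns a condition on the
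single number $g'(\kappa)$ into a global one. We work with a
conjugate of $g$ by a shifted logarithm. The shift is chosen so that the
new map is steepest at its fixed point. The logarithm is chosen because
each stage of (\ref{sys}) satisfies the same dissipation inequality in
this coordinate as it does in the linear theory. Our basic hypothesis is
the following:
\begin{description}
\item[(H)] An odd number $k$ of the functions $f_j$ coincide with one
function $g$ of the form (\ref{hill}), and the remaining ones are the
identity.
\end{description}
After a rescaling of the variables, (H) covers every Goodwin system and
the symmetric repressilators, with or without mRNA stages. Under (H), we
have $\bar x=(\kappa,\dots,\kappa)$ and $G=|g'(\kappa)|^k<n^k$.

\begin{theorem}\label{main}
Assume {\rm(H)}. If $G\le\sec^N(\pi/N)$, then $\bar x$ is globally
asymptotically stable in $\R_+^N$, whatever the rates $b_j$ are. If
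$b_1=\dots=b_N$ and $G>\sec^N(\pi/N)$, then $\bar x$ is unstable. Thus,
for equal rates, stability of $\bar x$ is equivalent to its global
asymptotic stability.
\end{theorem}

For example, take $N=3$, equal rates and $\alpha_0=0$. The Goodwin
system is globally stable if and only if
\[
n\le8\qquad\text{or}\qquad n>8,\quad
\alpha\le\frac n{n-8}\Bigl(\frac8{n-8}\Bigr)^{1/n}.
\]
For the ring of three identical repressors, the same is true with $2$ in
place of $8$. The six-dimensional repressilator is globally stable
whenever $|g'(\kappa)|\le4/3$.

Our second result does not require (H). For $N=3$, put
\[
G_H=\frac{(b_1+b_2)(b_2+b_3)(b_3+b_1)}{b_1b_2b_3}.
\]
This is the Hopf threshold, and $G_H>8$ unless the rates are equal.

\begin{theorem}\label{second}
{\rm(a)} If $n_1\cdots n_N\le\sec^N(\pi/N)$, then $\bar x$ is globally
asymptotically stable in $\R_+^N$ for all values of the other
parameters.

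{\rm(b)} Let $N=3$ and $\sigma>2$, and suppose that
$n_j:=\sigma b_j/b_{j-1}\ge1$ for $j=1,2,3$. Then there are three
repressors with the exponents $n_j$ for which $(\ref{sys})$ has a
nonconstant periodic solution. If $\sigma^3\le G_H$, the equilibrium of
this system is at the same time locally exponentially stable.
\end{theorem}

In (b), the product of the exponents is $\sigma^3$. If
$b_j\ge b_{j-1}/2$ for all $j$, it can be any number above $8$. For such
rates the exact threshold in (a) is therefore the secant number and not
$G_H$. In particular, local stability does not imply global stability
for a general repressilator. An example is given by $b=(4,2,1)$ and the
exponents $(8.8,\,1.1,\,1.1)$, for which $\sigma^3=10.648$ and
$G_H=11.25$.

We leave one related question open. Under (H) and with unequal rates,
$\bar x$ stays locally stable somewhat beyond (\ref{sec}), and our
results do not decide whether it is globally stable there. We expect
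that it is for the Goodwin system.

The paper is organized as follows. Section~2 collects the linear facts.
In Section~3, we reduce global stability to a statement about solutions
bounded on $\R$. Section~4 contains the estimate for the one-dimensional
map. Theorems~\ref{main} and~\ref{second}(a) are proved in Section~5,
and Theorem~\ref{second}(b) in Section~6.

\section{Characteristic equation and the secant number}
The two lemmas of this section are known, and we include their short
proofs. The characteristic equation of (\ref{sys}) at $\bar x$ is
\begin{equation}\label{char}
(1+z/b_1)\cdots(1+z/b_N)+G=0.
\end{equation}

\begin{lemma}\label{lin}
If all rates are equal and $G>\sec^N(\pi/N)$, then $\bar x$ is unstable.
If $N=3$ and $G<G_H$, then $\bar x$ is locally exponentially stable.
\end{lemma}
\begin{proof}
In the first case, $z=b_1(G^{1/N}e^{i\pi/N}-1)$ is a root of
(\ref{char}) with positive real part. In the second case, the
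Routh--Hurwitz condition for (\ref{char}) reads
\[
(b_1+b_2+b_3)(b_1b_2+b_2b_3+b_3b_1)>b_1b_2b_3(1+G),
\]
which is $G<G_H$.
\end{proof}

\begin{lemma}[cf.\ \cite{as}]\label{form}
Let $\gamma_j>0$ and $\epsilon_j=\pm1$ satisfy
$\prod\gamma_j\le\sec^N(\pi/N)$ and $\prod\epsilon_j=-1$. Then there are
$d_j>0$ such that
\[
\sum_{j=1}^Nd_j^2\bigl(\epsilon_j\gamma_jY_jY_{j-1}-Y_j^2\bigr)\le0,
\qquad Y\in\R^N.
\]
\end{lemma}
\begin{proof}
Put $r=(\prod\gamma_j)^{1/N}$. The relations $d_j\gamma_j=rd_{j-1}$ are
consistent around the cycle and have a positive solution. With
$Z_j=d_jY_j$, the sum equals $r\langle QZ,Z\rangle-|Z|^2$, where
$(QZ)_j=\epsilon_jZ_{j-1}$. The matrix $Q$ is orthogonal and $Q^N=-I$.
Its eigenvalues thus have real parts at most $\cos(\pi/N)$, and
$\langle QZ,Z\rangle\le\cos(\pi/N)|Z|^2$.
\end{proof}

\section{Bounded solutions of system (\ref{sys})}
A bounded solution $x:\R\to\R_+^N$ will be called \emph{complete}. We
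denote by $I_j$ the closure of $x_j(\R)$, which is a compact interval.
The next lemma is the analog of \cite[Lemma 4.1]{tt}.

\begin{lemma}\label{range}
Every complete solution satisfies
$I_j\subseteq f_j(I_{j-1})\subset(0,\infty)$ for all $j$. If one of its
components is constant, then $x\equiv\bar x$. Under {\rm(H)}, we also
have $f_j(I_{j-1})\subseteq g(\R_+)$ for all $j$.
\end{lemma}
\begin{proof}
Since $x$ is bounded,
\[
x_j(t)=\int_0^\infty b_je^{-b_js}f_j(x_{j-1}(t-s))\,ds .
\]
Hence $I_j\subseteq f_j(I_{j-1})$. A repressor takes only positive
values, and every $f_j$ maps $(0,\infty)$ into itself. The remaining
assertions follow by going once around the cycle, starting from a
repressor or from the constant component.
\end{proof}

\begin{lemma}\label{red}
Solutions with initial data in a bounded subset of $\R_+^N$ are
uniformly bounded for $t\ge0$. If $\bar x$ is the only complete
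solution, then it is globally asymptotically stable.
\end{lemma}
\begin{proof}
The cone $\R_+^N$ is forward invariant, and
\[
x_j(t)\le\max\Bigl\{x_j(0),\ \sup_{0\le s\le t}f_j(x_{j-1}(s))\Bigr\}.
\]
Repressors are bounded, so the first assertion follows by going around
the cycle. Next, suppose that $|x^i(t_i)-\bar x|\ge\delta>0$ for some
$t_i\to+\infty$ and some solutions $x^i$ with bounded initial data. A
subsequence of $x^i(t_i+\cdot)$ converges locally uniformly to a
complete solution different from $\bar x$. If there is no such solution,
then $x(t)\to\bar x$ uniformly on bounded sets of initial data. Together
with continuous dependence, this also gives Lyapunov stability.
\end{proof}

\section{An application of the Schwarz derivative}
In this section, $g:\R_+\to(0,\infty)$ is a continuous function which is
$C^3$-smooth on $(0,\infty)$ and satisfies $g'<0$ there. Its fixed point
is $\kappa$, and $Sg=g'''/g'-\frac32(g''/g')^2$. We set
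\[
\gamma=-g'(\kappa),\qquad \mu=\frac{g''(\kappa)}{\gamma(1+\gamma)},\qquad
m(u)=1+\mu(u-\kappa),
\]
and $J=\{u>0:m(u)>0\}$. For $u\in J$, we consider
\[
\Lambda(u)=\frac{|g'(u)|\,m(u)}{m(g(u))},\qquad
\Sigma(u)=2m(u)^2Sg(u)+\mu^2(\gamma^2-1).
\]

\begin{proposition}\label{schw}
Suppose that
\begin{enumerate}
\item[(S1)] $m(g(u))>0$ for all $u\ge0$;
\item[(S2)] $J_0=\{u\in J:\Sigma(u)<0\}$ is an interval containing
$\kappa$;
\item[(S3)] either $J_0=J$, or $\Lambda\to0$ at both ends of $J$.
\end{enumerate}
Then $\Lambda(u)<\gamma=\Lambda(\kappa)$ for all
$u\in J\setminus\{\kappa\}$.
\end{proposition}
\begin{proof}
Introduce the coordinate $z=\Phi(u)=\int_\kappa^u ds/m(s)$ on $J$. By
(S1), the map $\tilde g=\Phi\circ g\circ\Phi^{-1}$ is well defined, and
$|\tilde g'(z)|=\Lambda(u)$. The choice of $\mu$ gives
\[
(\ln\Lambda)'(\kappa)=-g''(\kappa)/\gamma+\mu(1+\gamma)=0.
\]
Since $S\Phi=\mu^2/(2m^2)$, the chain rule for the Schwarz derivative
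yields
\[
2S\tilde g=2m^2Sg+\mu^2(\Lambda^2-1)=\Sigma+\mu^2(\Lambda^2-\gamma^2).
\]
The function $y=|\tilde g'|^{-1/2}$ satisfies
$y''=-\frac12(S\tilde g)y$. Therefore $\eta=y-\gamma^{-1/2}$ solves
\begin{equation}\label{eta}
\eta''-c(z)\eta=-\tfrac14\Sigma y,\qquad\eta(0)=\eta'(0)=0,
\end{equation}
where
\[
c=\frac{\mu^2y}4\cdot\frac{\gamma^2-y^{-4}}{y-\gamma^{-1/2}}
\]
extends to a continuous nonnegative function. We have to show that
$\eta(z)>0$ for $z\ne0$.

On $\Phi(J_0)$, the right-hand side of (\ref{eta}) is positive, so that
$\eta''>0$ as long as $\eta\ge0$. Hence $\eta$ increases strictly as $z$
moves away from $0$ in $\Phi(J_0)$. In particular, $\eta$ is positive at
each end point of this interval that lies in $\Phi(J)$. On a component
of $\Phi(J\setminus J_0)$, we have $\eta''-c\eta\le0$. The function
$\eta$ is positive at the inner end of this component and, by (S3),
tends to $+\infty$ at the outer end. By the strong maximum principle,
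$\eta>0$ on the whole component.
\end{proof}

\begin{lemma}\label{hl}
Every Hill function $(\ref{hill})$ satisfies {\rm(S1)--(S3)}.
\end{lemma}
\begin{proof}
Put $p=\kappa^n/(1+\kappa^n)\in(0,1)$ and
$q=1-\alpha_0/\kappa\in(0,1]$. Then $\alpha=q\kappa/(1-p)$ and
$g''(\kappa)/g'(\kappa)=(n-1-2np)/\kappa$, so that
\[
\gamma=npq<n,\qquad \mu\kappa=\frac{2np-n+1}{1+\gamma},\qquad
-q\kappa<g(u)-\kappa\le\frac{pq\kappa}{1-p}.
\]
If $\mu\ge0$, then
\[
\mu q\kappa=\frac{\gamma+q(1-n(1-p))}{1+\gamma}<1 .
\]
If $\mu<0$, the inequality $n-1-2np<n(1-p)$ gives
\[
|\mu|\,\frac{pq\kappa}{1-p}<\frac{\gamma}{1+\gamma}<1 .
\]
In both cases $\inf_{u\ge0}m(g(u))>0$, which proves (S1).

Since $g$ is a M\"obius function of $u^n$, we have
$Sg(u)=(1-n^2)/(2u^2)$ and
\[
\Sigma(u)=\mu^2(\gamma^2-1)-(n^2-1)\bigl(m(u)/u\bigr)^2.
\]
If $n=1$, then $\gamma<1$ and $\mu>0$, so that $J_0=J$. The same
conclusion holds if $n>1$ and $\gamma\le1$. Finally, let $1<\gamma<n$.
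Since $|2np-n+1|<n+1$,
\[
(\mu\kappa)^2(\gamma^2-1)<(n+1)^2\,\frac{\gamma-1}{\gamma+1}
<(n+1)^2\,\frac{n-1}{n+1}=n^2-1 .
\]
Thus $\Sigma(\kappa)<0$. The function $m(u)/u$ is positive and monotone
on $J$. Hence $\Sigma$ is monotone, and (S2) follows. Each end of $J$ is
either a zero of $m$, or $0$, or $+\infty$. As $n>1$, we have $g'(0)=0$
and $ug'(u)\to0$ at $+\infty$. Together with $\inf m\circ g>0$, this
proves (S3).
\end{proof}

\section{Global stability of system (\ref{sys})}
We now show that the secant condition rules out nonconstant complete
solutions if the slope of each stage is measured in coordinates of the
form $\int du/m_j(u)$, with $m_j$ affine. The Lyapunov function is built
on the velocities in these coordinates.

\begin{theorem}\label{crit}
Let $x$ be a complete solution of $(\ref{sys})$. Suppose that there are
numbers $\gamma_j>0$ with $\prod\gamma_j\le\sec^N(\pi/N)$ and affine
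functions $m_j$, positive on $f_j(I_{j-1})$, such that
\begin{equation}\label{slope}
|f_j'(u)|\,m_{j-1}(u)\le\gamma_j\,m_j(f_j(u)),\qquad u\in I_{j-1},\quad
j=1,\dots,N.
\end{equation}
Suppose also that, for some $j=l$, this inequality is strict at all but
finitely many points. Then $x\equiv\bar x$.
\end{theorem}
\begin{proof}
By Lemma~\ref{range}, we may assume that no $I_j$ is a single point. By
the same lemma, $m_j>0$ on $I_j$, and $f_j'$ has a constant sign
$\epsilon_j=\pm1$ on $I_{j-1}$. Notice that $\prod\epsilon_j=-1$. Define
a continuous positive function $w_j$ on $f_j(I_{j-1})$ by
\[
w_j(f_j(u))=\frac{\gamma_j}{|f_j'(u)|\,m_{j-1}(u)} .
\]
Then (\ref{slope}) says that $m_jw_j\ge1$. Since
$I_j\subseteq f_j(I_{j-1})$, the formula
\[
V_j(u,v)=\frac{b_j}{m_j(v)}\int_v^{f_j(u)}(s-v)\,w_j(s)\,ds
\]
defines a $C^1$-function on $I_{j-1}\times I_j$. As $m_j$ is affine,
\[
\frac{\partial}{\partial v}\,\frac{s-v}{m_j(v)}
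=-\frac{m_j(v)+m_j'\cdot(s-v)}{m_j(v)^2}=-\frac{m_j(s)}{m_j(v)^2}.
\]
Consequently,
\[
\frac{\partial V_j}{\partial u}
=\frac{b_j(f_j(u)-v)}{m_j(v)}\cdot\frac{\epsilon_j\gamma_j}{m_{j-1}(u)},
\qquad
\frac{\partial V_j}{\partial v}
=-\frac{b_j}{m_j(v)^2}\int_v^{f_j(u)}m_j(s)w_j(s)\,ds .
\]
Take any solution of (\ref{sys}) with values in
$B=I_1\times\dots\times I_N$, denoted again by $x$ for the moment, and
put $F_j=f_j(x_{j-1})$ and $Y_j=x_j'/m_j(x_j)$. Since
$x_j'=b_j(F_j-x_j)$, the last two formulas give
\[
\frac d{dt}V_j(x_{j-1},x_j)=\epsilon_j\gamma_jY_jY_{j-1}-Y_j^2-D_j,
\]
where
\[
D_j=\frac{b_j^2\,(F_j-x_j)}{m_j(x_j)^2}
\int_{x_j}^{F_j}\bigl(m_j(s)w_j(s)-1\bigr)\,ds\ge0 .
\]
With $d_j$ from Lemma~\ref{form}, the function
$V=\sum_jd_j^2V_j(x_{j-1},x_j)$ thus satisfies
\begin{equation}\label{dV}
\frac{dV}{dt}\le-d_l^2D_l\le0 .
\end{equation}
Moreover, $m_lw_l>1$ at all but finitely many points, so that $D_l=0$
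only if $x_l'=0$. By Lemma~\ref{range}, a complete solution in $B$ along
which $V$ is constant must therefore be $\bar x$.

We return to the given solution. The bounded monotone function $V(x(t))$
has limits at $\pm\infty$. For suitable $t_i\to\pm\infty$, the shifts
$x(t_i+\cdot)$ converge to a complete solution in $B$ along which $V$
equals the corresponding limit. This solution is $\bar x$, and
$V(\bar x)=0$. Hence both limits vanish, $V(x(t))\equiv0$, and
$x\equiv\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The instability assertion is contained in Lemma~\ref{lin}. Assume
(\ref{sec}), and let $x$ be a complete solution. By Lemmas~\ref{range}
and~\ref{hl}, we have $f_j(I_{j-1})\subseteq g(\R_+)\subseteq J$. Take
$m_j=m$ for all $j$. Put $\gamma_j=\gamma$ if $f_j=g$, and $\gamma_j=1$
otherwise, so that $\prod\gamma_j=G$. For the identity stages,
(\ref{slope}) is an equality. For the other stages, it holds by
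Proposition~\ref{schw} and is strict for $u\ne\kappa$. It remains to
apply Theorem~\ref{crit} and Lemma~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}{\rm(a)}]
Take $m_j(u)=u$ and $\gamma_j=n_j$. For $u>0$, the quantity
$u|f_j'(u)|/f_j(u)$ equals $1$ for a linear stage. For a repressor and
an activator, it is at most $n_ju^{n_j}/(1+u^{n_j})$ and
$n_j/(1+u^{n_j})$, respectively. Thus (\ref{slope}) holds for every
complete solution, and it is strict at each repressor. We conclude again
by Theorem~\ref{crit} and Lemma~\ref{red}.
\end{proof}

\begin{remark}[Other nonlinearities]
The explicit form of $g$ is needed in Theorem~\ref{main} only to check
(S1)--(S3). The theorem remains true for every locally Lipschitz $g$
that satisfies the assumptions of Proposition~\ref{schw}.
\end{remark}

\begin{remark}[Origin of the Lyapunov function]
If $f_j$ is a power of $u$, $m_j(u)=u$, and (\ref{slope}) is an
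equality, then $V_j=b_j(R_j-1-\ln R_j)$ with $R_j=f_j(x_{j-1})/x_j$.
This is Volterra's function for the Lotka--Volterra form of a power-law
system, cf.\ \cite{fgr}. The shift in $m$ and the weights $w_j$ are what
allows us to keep the local gain for Hill functions.
\end{remark}

\section{Periodic solutions of system (\ref{sys})}
For strong repression, a ring of three repressors is close to a
Lotka--Volterra system of May--Leonard type \cite{ml}. The heteroclinic
cycle of the repressilator at infinity was studied in \cite{ka}. Below,
we combine an attracting heteroclinic cycle with a stable equilibrium,
as in \cite{hso}, and use the technique of average Lyapunov functions
\cite{hs}.

We also need the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith
\cite{mps} in the following form. Let $x_j'=X_j(x_j,x_{j-1})$ be a
$C^1$-system on $(0,\infty)^N$ in which no
$\partial X_j/\partial x_{j-1}$ vanishes. If a forward orbit has compact
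closure in $(0,\infty)^N$ and its $\omega$-limit set contains no
equilibrium, then this set is a nonconstant periodic orbit.

\begin{proof}[Proof of Theorem~\ref{second}{\rm(b)}]
For $A>0$, take
\[
f_j(u)=\frac{1+A}{1+Au^{n_j}},\qquad j=1,2,3 .
\]
A rescaling of the variables brings these functions to the form
(\ref{hill}). Here $\bar x=(1,1,1)$ and
$G=\sigma^3(A/(1+A))^3<\sigma^3$, so the stability assertion follows
from Lemma~\ref{lin}. We prove in four steps that there is a periodic
solution for all large $A$.

\medskip\noindent\emph{Step (i).}
Along a positive solution, put $R_j=f_j(x_{j-1})/x_j$ and
$\vartheta_j=Ax_{j-1}^{n_j}/(1+Ax_{j-1}^{n_j})$. Since
$(\ln x_j)'=b_j(R_j-1)$ and $n_jb_{j-1}=\sigma b_j$, we obtain
\begin{equation}\label{R}
R_j'=b_jR_j\bigl[\sigma\vartheta_j(1-R_{j-1})+1-R_j\bigr].
\end{equation}
For arbitrary continuous $\vartheta_j(t)\in[0,1]$, the compact set
\[
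K=\{R\in[0,1+\sigma]^3:\ \max_jR_j\ge1\}
\]
is forward invariant under (\ref{R}). Indeed, the bracket is nonpositive
when $R_j\ge1+\sigma$. Furthermore, $y_j=1-R_j$ satisfy the linear
system $y_j'=-b_jR_j(y_j+\sigma\vartheta_jy_{j-1})$. If all $y_j$ are
positive at some moment, they are therefore positive at all earlier
moments.

For positive $R\in K$, put $W(R)=\sum_jb_j^{-1}\ln R_j$. Then
\begin{equation}\label{W}
W'=\sum_j\bigl[\sigma\vartheta_j(1-R_{j-1})+1-R_j\bigr]
\le C:=3(1+\sigma).
\end{equation}

\medskip\noindent\emph{Step (ii).}
Consider the limit system, that is, (\ref{R}) with
$\vartheta_j\equiv1$. For this system,
$W'=(1+\sigma)(3-\sum_jR_j)$. Let $K_0=\{R\in K:\min_jR_j=0\}$. If
$R(0)\in K_0$, then $R_{j-1}(0)=0<R_j(0)$ for some $j$. In this case,
$R_j$ solves a logistic equation and tends to $1+\sigma>3$. Hence the
inequality
\begin{equation}\label{av}
(1+\sigma)\int_0^t\Bigl(3-\sum_jR_j(s)\Bigr)ds<-2
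\end{equation}
holds for some $t>0$. By compactness of $K_0$ and continuous dependence,
there are $T>0$ and a neighborhood $U$ of $K_0$ in $K$ such that every
solution of the limit system starting in $U$ satisfies (\ref{av}) for
some $t\in(0,T]$. Fix $L>CT$ so large that
\[
M=\{R\in K\setminus K_0:\ W(R)=-L\}\subset U .
\]
The set $M$ is a nonempty compact subset of $(0,\infty)^3$.

\medskip\noindent\emph{Step (iii).}
Each $R\in M$ corresponds to exactly one positive vector $x$. Indeed,
the relations $x_j=f_j(x_{j-1})/R_j$ say that $x_3$ is the fixed point
of the positive decreasing map
$P=(f_3/R_3)\circ(f_2/R_2)\circ(f_1/R_1)$. This fixed point lies between
$1$ and $P(1)$. Since $|\ln f_j(u)|\le n_j|\ln u|$, it follows that all
$|\ln x_j|$ are bounded uniformly in $R\in M$ and $A>0$.

Suppose that a solution of (\ref{sys}) has $R(t_0)\in M$. As
$|(\ln x_j)'|\le b_j\sigma$ in $K$, the numbers $|\ln x_j|$ remain
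uniformly bounded on $[t_0,t_0+T]$. Hence $\vartheta_j\to1$ on this
interval as $A\to\infty$, uniformly over all such solutions. By
Gronwall's inequality, (\ref{W}) and Step (ii), we can fix $A$ so large
that
\begin{equation}\label{ret}
R(t_0)\in M\quad\Longrightarrow\quad W(R(t))<-L\ \text{ for some }
t\in(t_0,t_0+T].
\end{equation}

\medskip\noindent\emph{Step (iv).}
Take a solution with $R(0)\in M$. If $W(R(t_1))>-L$ for some $t_1>0$,
let $t_0<t_1$ be the last moment before $t_1$ at which $W=-L$. By
(\ref{ret}), we have $t_1-t_0<T$. Thus (\ref{W}) gives
\[
W(R(t))\le-L+CT<0,\qquad t\ge0 .
\]
Since $W=0$ at the equilibrium, $\bar x$ does not belong to the
$\omega$-limit set of this solution. By Lemmas~\ref{range}
and~\ref{red}, that set is a compact subset of $(0,\infty)^3$. By the
theorem of Mallet-Paret and Smith, it is a nonconstant periodic orbit.
\end{proof}

\end{document}
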